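\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Well--Posedness and Coarsening Rates\\ for Fradkov's Model of Grain Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of global well--posedness for Fradkov's kinetic model of two--dimensional grain growth. If the switching parameter satisfies $0<\beta\le(3+\sqrt{17})/2$, a unique global solution exists for every finite measure that obeys the polyhedral formula, has no atoms in the shrinking classes, and makes the denominator of the coupling weight positive. Neither regularity nor further decay is required. For every larger $\beta$ there are smooth data whose solution breaks down in finite time.
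\par
We also prove the parabolic growth law: for non--stationary data with finite area and finite sixth moment in the number of edges, the mean grain area is asymptotically bounded above and below by multiples of $t$ that depend only on $\beta$. The main tools are a contraction estimate for the time integral of the coupling weight and differential inequalities in which this integral serves as time.
\end{abstract}

\section{Introduction}

In a planar network of grains that moves by curvature, the area of a grain with $n$ edges changes at a rate proportional to $n-6$. This is the \emph{von Neumann--Mullins law} \cite{M56}. Fradkov \cite{Fr88} combined it with a mean--field description of topological changes. The result is an infinite system of transport equations, coupled by a nonlocal weight and depending on a single parameter $\beta>0$.

The well--posedness theory for this system is due to Henseler, Herrmann, Niethammer and Vel\'azquez \cite{HHNV}. They treat $0<\beta<2$ and initial data that are equi--continuous, bounded by a multiple of $n^{-1}(\beta/(1+\beta))^n$, and have exponentially small tails. They expect that these hypotheses can be relaxed and that non--stationary solutions tend to zero. For the same range of $\beta$, Herrmann, Lauren\c{c}ot and Niethammer \cite{HLN} construct self--similar solutions, and they observe that their numerical scheme also works for larger $\beta$.

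Related models with finitely many topological classes are studied by Cohen \cite{Co09} and by Klobusicky, Menon and Pego \cite{KMP}. The latter authors derive a family of kinetic equations formally from piecewise deterministic Markov processes and prove well--posedness for continuous, bounded and integrable data. For an explicitly solvable equation with one species, Klobusicky and Menon \cite{KM} allow integrable data and point out that atoms destroy continuity in time.

In this article we remove the regularity and decay hypotheses of \cite{HHNV} and find the exact range of $\beta$ in which the model is globally well--posed. We then show that the number of grains decays like $1/t$. To our knowledge, no such rate has been proved for general solutions of Fradkov's model.

\section{The model}\label{sec:model}

\subsection{Kinetic equations}

\paragraph*{Evolution equation}
The number density $f_n(a,t)$ of grains with $n\ge2$ edges and area $a>0$ evolves according to
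\begin{equation}\label{model}
\partial_tf_n+(n-6)\partial_af_n=\Gamma\,(Jf)_n,\qquad f_n(0,t)=0\quad\text{for }n\ge7 .
\end{equation}
The collision operator is $(Jf)_n=(J_+f)_n-u_nf_n$, where
\[
(J_+f)_n=(\beta+1)(n+1)f_{n+1}+\beta(n-1)f_{n-1},\qquad f_1:=0,
\]
and $u_2=2\beta$, $u_n=(2\beta+1)n$ for $n\ge3$. We write $N_n=\int_0^\infty f_n\,\dd a$ and
\[
N=\sum_{n\ge2}N_n,\qquad M=\sum_{n\ge2}nN_n,\qquad P=M-6N,\qquad
A=\sum_{n\ge2}\int_0^\infty af_n\,\dd a .
\]
Thus $N$ is the number of grains, $P$ the polyhedral defect and $A$ the total area. The coupling weight is
\begin{equation}\label{weight}
\Gamma=\frac{\Gamma_N}{\Gamma_D},\qquad \Gamma_N=\sum_{n=2}^5(6-n)^2f_n(0,t),\qquad
\Gamma_D=M-2(\beta+1)N_2 .
\end{equation}
Formally $\dot P=\Gamma_N-\Gamma\,\Gamma_D$, so \eqref{weight} says exactly that the \emph{polyhedral formula} $P=0$ is preserved.

\paragraph*{Notion of solution}
Rough data have no boundary values. We therefore impose $P=0$ directly and take $G(t)=\int_0^t\Gamma\,\dd s$ as an unknown.

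A \emph{state} is a non--negative Borel measure $g=(g_n)_{n\ge2}$ on $\Omega=\{2,3,\dots\}\times(0,\infty)$ with $M(g)<\infty$. States converge \emph{narrowly} if the integrals of all bounded continuous functions on $\Omega$ converge. A \emph{clock} is a continuous non--decreasing function $G$ with $G(0)=0$. The transport semigroup $\calT_n(t)$ shifts a measure by $(n-6)t$ and restricts the result to $(0,\infty)$.

\begin{problem}\label{prob}
Given a state $g$ and a time interval starting at $0$, find a clock $G$ and states $f(t)$, Borel measurable in $t$ and with $M(f(t))$ locally bounded, such that
\begin{equation}\label{mild}
f_n(t)=\calT_n(t)g_n+\int_0^t\calT_n(t-s)\,(Jf(s))_n\,\dd G(s)\qquad\text{for all }n\ge2,
\end{equation}
and $P(f(t))=0$, for all $t$ in this interval.
\end{problem}

The mild solutions of \cite{HHNV} solve this problem with $\dd G=\Gamma\,\dd t$.

\begin{definition}
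A state $g$ is \emph{admissible} if $P(g)=0$, $\Gamma_D(g)>0$, and $g_2,\dots,g_5$ have no atoms.
\end{definition}

For $\beta\le2$ the second condition is automatic, because a non--zero state with $P=0$ satisfies $\Gamma_D\ge6(N-N_2)>0$.

\subsection{Statement of the main results}

The critical parameter is the positive root of $\kappa(\beta):=2+3\beta-\beta^2$, that is
\[
\beta_*=\frac{3+\sqrt{17}}{2}\approx3.56 .
\]

\begin{theorem}\label{thm:wp}
Let $0<\beta\le\beta_*$. For each admissible $g$, Problem \ref{prob} has exactly one solution on $[0,\infty)$, and the following holds.
\begin{enumerate}
\item All states $f(t)$ are admissible, $N$ is non--increasing, and $A\in(0,\infty]$ is conserved.
\item The map $(g,t)\mapsto f(t)$ is narrowly continuous.
\item If all $g_n$ are integrable functions, so are all $f_n(t)$. In this case $G$ is locally absolutely continuous and $\dot G=\Gamma_N/\Gamma_D$ almost everywhere, where $f_n(0,t)$ is the value of the right hand side of \eqref{mild} at $a=0$.
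\item If in addition the $g_n$ are continuous on $[0,\infty)$, with $\sum_n\|g_n\|_\infty<\infty$ and $g_n(0)=0$ for $n\ge7$, then $\Gamma$ and all $f_n$ are continuous, and $f$ is a mild solution of \eqref{model}--\eqref{weight}.
\end{enumerate}
\end{theorem}

Neither the class of data nor the range of $\beta$ can be enlarged.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $\beta>0$. If one of $g_2,\dots,g_5$ has an atom, or if $\Gamma_D(g)<0$, then Problem \ref{prob} has no solution on $[0,\infty)$.
\item For each $\beta>\beta_*$ there are smooth admissible data, supported in three topological classes and in $1\le a\le2$, for which Problem \ref{prob} has no solution on $[0,\frac12]$. The local solution ends at a time at which $\Gamma_D$ tends to zero.
\end{enumerate}
\end{theorem}

In particular, for $\beta\le2$ a non--zero state with $P(g)=0$ has a global solution if and only if $g_2,\dots,g_5$ have no atoms.

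States that consist of hexagons only are stationary. All others coarsen.

\begin{theorem}\label{thm:rate}
Let $0<\beta\le\beta_*$, and let $g$ be admissible with $g_n\ne0$ for some $n\ne6$. There are constants $c_\beta,C_\beta>0$, depending only on $\beta$, such that the following holds.
\begin{enumerate}
\item $N(t)\to0$ as $t\to\infty$.
\item If $A<\infty$, then $\limsup_{t\to\infty}tN(t)\le C_\beta A$.
\item If $A<\infty$ and $\sum_nn^6N_n(g)<\infty$, then $\liminf_{t\to\infty}tN(t)\ge c_\beta A$.
\end{enumerate}
Moreover, for each $p<6$ and all sufficiently small $\beta>0$ there are such data with $A<\infty$, $\sum_nn^pN_n(g)<\infty$ and $\liminf_{t\to\infty}tN(t)=0$.
\end{theorem}

The first assertion confirms the expectation from \cite{HHNV}. The second and third state that the mean area $A/N$ grows linearly, and they apply to all non--stationary data considered there. Finite area cannot be dropped from the second assertion, since $N(t)\ge g(\{a>4t\})$ and this tail may decay arbitrarily slowly.

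The proofs are organised as follows. In \S\ref{sec:aux} we prescribe the clock and represent the solution by the life of a single grain. The splitting into gain and loss terms is taken from \cite{HHNV}, and the probabilistic point of view is close to \cite{Co09,KMP}; see also \cite{KM} for the idea of an internal clock.

The key estimate is derived in \S\ref{sec:clock}. The survival of a grain is monotone in each time at which it changes its class. This gives Lipschitz dependence on the clock without any regularity of the data.

In \S\ref{sec:local} we turn $P=0$ into a fixed point problem for $G$ by means of a running maximum, as in Skorokhod's reflection problem. Contraction arguments in the supremum norm are used in a similar spirit for McKean--Vlasov equations with hitting times \cite{HLS}.

The threshold $\beta_*$ arises in \S\ref{sec:global} from a differential inequality for $\Gamma_D/N$. As in \cite{HHNV}, conservation of area then prevents extinction. Theorems \ref{thm:sharp} and \ref{thm:rate} are proved in \S\ref{sec:nonex} and \S\ref{sec:rates}.

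\subsection{Further considerations}

\paragraph*{Self--similarity}
Theorem \ref{thm:rate} shows that solutions have the scaling of the self--similar solutions from \cite{HLN}. We do not prove convergence to a self--similar profile, nor that $tN(t)$ has a limit. The exponent $6$ is the best one valid for all $\beta$, but we do not determine the best exponent for a fixed $\beta$.

\paragraph*{Large $\beta$}
For $\beta>\beta_*$ every admissible state has a unique local solution, see Corollary \ref{cor:max}, and we do not claim that all of these break down. We do not discuss data with $\Gamma_D(g)=0$, for which \eqref{weight} is undefined.

\section{Proof of the main results}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\beta$. We write $N(t)$ for $N(f(t))$ and so on. For a function $\psi$ of $n$ we set $\pr{\psi}{f}=\sum_n\psi(n)N_n(f)$. The adjoint of $J$ is
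\[
Q\psi(n)=\beta n\big(\psi(n+1)-\psi(n)\big)+(\beta+1)n\,\one_{n\ge3}\big(\psi(n-1)-\psi(n)\big).
\]

\subsection{Auxiliary problem with prescribed clock}\label{sec:aux}

The \emph{auxiliary problem} is Problem \ref{prob} with a given clock $G$ and without the constraint $P=0$. By the semigroup property, \eqref{mild} can be restarted at any time. Applying the product rule to $r\mapsto e^{u_nG(r)}\calT_n(t-r)f_n(r)$ shows that \eqref{mild} is equivalent to
\begin{equation}\label{gain}
\begin{split}
f_n(t)={}&e^{-u_n(G(t)-G(s))}\calT_n(t-s)f_n(s)\\
&+\int_s^te^{-u_n(G(t)-G(r))}\calT_n(t-r)(J_+f(r))_n\,\dd G(r)
\end{split}
\end{equation}
for $s=0$ with $f(0)=g$, and that \eqref{gain} then holds for all $s\le t$.

\subsubsection*{Balance laws}

\begin{lemma}\label{lem:bal}
Let $f$ solve the auxiliary problem.
\begin{enumerate}
\item There are non--decreasing functions $\ell_2,\dots,\ell_5$ with $\ell_n(0)=0$ such that
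\begin{equation}\label{bal}
\pr{\psi}{f(t)}=\pr{\psi}{g}+\int_0^t\pr{Q\psi}{f}\,\dd G-\sum_{n=2}^5\psi(n)\ell_n(t)
\end{equation}
for every $\psi$ with bounded increments. In particular,
\begin{equation}\label{balNP}
\dd N=-\sum_{n=2}^5\dd\ell_n,\qquad \dd P=-\Gamma_D\,\dd G+\sum_{n=2}^5(6-n)\,\dd\ell_n .
\end{equation}
\item If $V\ge0$ satisfies $\pr{V}{g}<\infty$ and $QV\le\alpha-\theta V$ with constants $\alpha,\theta>0$, then
\begin{equation}\label{lyap}
\pr{V}{f(t)}\le e^{-\theta G(t)}\pr{V}{g}+\alpha\int_0^te^{-\theta(G(t)-G(s))}N(s)\,\dd G(s).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ solve $\dd z=\big((J_+N)_n-u_nz\big)\dd G$ with $z(s)=N_n(s)$, where $J_+$ acts on the sequence $(N_n)_n$. Since $\calT_n$ does not increase mass, \eqref{gain} gives $N_n\le z$ after time $s$, with equality if $n\ge6$. Hence
\[
N_n(t)+u_n\int_s^tN_n\,\dd G\le z(t)+u_n\int_s^tz\,\dd G=N_n(s)+\int_s^t(J_+N)_n\,\dd G .
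\]
So $\ell_n(t):=N_n(0)-N_n(t)+\int_0^t(JN)_n\,\dd G$ is non--decreasing, and it vanishes for $n\ge6$. This proves \eqref{bal} for finitely supported $\psi$. We pass to bounded $\psi$ by means of $\psi\one_{n\le K}$, and then to the general case by means of $\psi(\min\{n,K\})$. In both steps $Q$ maps the approximations to functions that are $O(n)$ uniformly in $K$, so dominated convergence applies. The choices $\psi=1$ and $\psi=n-6$ give \eqref{balNP}, because $Q(n-6)=-n+2(\beta+1)\one_{n=2}$.

For the second part, $V_K=\min\{V,K\}$ satisfies $QV_K\le\alpha-\theta V\one_{V\le K}$. We insert $V_K$ into \eqref{bal} and let $K\to\infty$. By monotone convergence, $Y=\pr{V}{f}$ is finite and satisfies $Y(t)-Y(s)\le\int_s^t(\alpha N-\theta Y)\,\dd G$ for all $s\le t$. This implies \eqref{lyap}.
\end{proof}

\subsubsection*{The life of a single grain}

Let $(X_\sigma)_{\sigma\ge0}$ be the right--continuous Markov chain with generator $Q$. It is dominated by a Yule process with rate $\beta$, so it does not explode, and its mean is at most $ne^{\beta\sigma}$ when it starts at $n$. We distribute $(X_0,a_0)$ according to $g$ and run the chain from $X_0$, independently of $a_0$. The resulting measure $\Pb$ has total mass $N(g)$, and $\Eb$ denotes its integral. Set
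\[
a(t)=a_0+\int_0^t\big(X_{G(s)}-6\big)\,\dd s,\qquad \tau=\inf\{t:a(t)\le0\}.
\]
The chain keeps running after the vanishing time $\tau$. Let
\[
G^{-1}(\sigma)=\inf\{t:G(t)\ge\sigma\}\in[0,\infty].
\]
Suppose that $X$ passes through $n_0,n_1,\dots$ with jump times $\sigma_1<\sigma_2<\dots$, and put $\epsilon_j=n_j-n_{j-1}$ and $t_j=G^{-1}(\sigma_j)$. Then
\begin{equation}\label{path}
X_{G(t)}=n_0+\sum_j\epsilon_j\one_{t_j\le t},\qquad a(t)=a_0+(n_0-6)t+\sum_j\epsilon_j(t-t_j)_+ .
\end{equation}

\begin{lemma}\label{lem:rep}
The auxiliary problem has exactly one solution, namely
\begin{equation}\label{rep}
f_n(t)(E)=\Pb\big(X_{G(t)}=n,\ a(t)\in E,\ \tau>t\big).
\end{equation}
It satisfies $A(t)=A(g)+\int_0^tP\,\dd s$.
\end{lemma}

\begin{proof}
Define $f$ by \eqref{rep}, so that $M(t)\le e^{\beta G(t)}M(g)$. Let $f^{(k)}(t)$ be the contribution of paths with exactly $k$ jumps in $[0,G(t)]$. The map $G^{-1}$ carries Lebesgue measure on $(0,G(t)]$ to $\dd G$ on $[0,t]$. Decomposing at the last jump therefore gives
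\begin{equation}\label{series}
\begin{split}
f^{(0)}_n(t)&=e^{-u_nG(t)}\calT_n(t)g_n,\\
f^{(k+1)}_n(t)&=\int_0^te^{-u_n(G(t)-G(s))}\calT_n(t-s)\big(J_+f^{(k)}(s)\big)_n\,\dd G(s).
\end{split}
\end{equation}
Summing over $k$ yields \eqref{gain} with $s=0$. If $\tilde f$ is another solution, iteration of \eqref{gain} shows that $\tilde f\ge\sum_kf^{(k)}=f$. Thus $\tilde f-f$ is a non--negative solution with zero data, and it vanishes by \eqref{balNP}. The last claim follows by integrating
\[
a(t)\one_{\tau>t}=a_0+\int_0^t(X_{G(s)}-6)\one_{\tau>s}\,\dd s .\qedhere
\]
\end{proof}

\subsection{Dependence on the clock}\label{sec:clock}

We write the polyhedral defect as
\begin{equation}\label{split}
P(t)=R_G(t)-\mu(G(t)),
\end{equation}
where
\[
\mu(\sigma)=\Eb[6-X_\sigma],\qquad R_G(t)=\Eb\big[6-X_{G(t)};\,\tau\le t\big].
\]
The function $\mu$ does not depend on the clock. We show that $R_G$ has a small Lipschitz constant with respect to $G$. Set
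\[
\eta_0=\frac1{6(\beta+1)},\qquad m_g(T)=g(\{a\le4T\}),
\]
and notice that $m_g(T)\to0$ as $T\to0$.

\begin{lemma}\label{lem:key}
There is $C_0=C_0(\beta)$ such that, for all states $g$, all clocks $G,H\le\eta_0$ on $[0,T]$ and all $t\le T$,
\begin{align}
|R_G(t)|+\Eb\big[(6-X_{G(t)})^2;\,\tau\le t\big]&\le C_0\,m_g(T),\label{key1}\\
|R_G(t)-R_H(t)|&\le C_0\,m_g(T)\,\|G-H\|_\infty .\label{key2}
\end{align}
\end{lemma}

\begin{proof}
We decompose according to the sequence $\omega=(n_0,\dots,n_k)$ of classes that $X$ passes through during $[0,\eta_0]$. A grain can vanish by time $T$ only if $a_0\le4T$ and $\omega$ contains a class $n\le5$. In this case all $n_j\le k+5$, and so $|6-n_j|\le k+4$. For given $k$ there are at most $(k+4)2^k$ such sequences.

Given $n_0$, the event that $X$ follows $\omega$ has a density $\pi_\omega$ with respect to the jump times, on the simplex $\Delta_k=\{0<\sigma_1<\dots<\sigma_k<\eta_0\}$. This density is a product of $k$ jump rates and an exponential factor not exceeding $1$. Hence
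\[
\pi_\omega\le\big((\beta+1)(k+5)\big)^k,\qquad |\Delta_k|=\eta_0^k/k! .
\]
Since $2e(\beta+1)\eta_0<1$, Stirling's formula gives
\begin{equation}\label{sum}
\sum_{k\ge0}(k+4)^q\,2^k\big((\beta+1)(k+5)\big)^k\,\frac{\eta_0^k}{k!}<\infty\qquad\text{for every }q .
\end{equation}
This proves \eqref{key1}.

Now fix $\omega$ and $a_0$, and let $\delta=\|G-H\|_\infty$. Sequences with $k=0$ contribute equally to $R_G$ and $R_H$, so let $k\ge1$. By \eqref{path}, the integrand of $R_G(t)$ is the product of
\[
\Psi_1=6-n_0-\sum_{j=1}^k\epsilon_j\one_{t_j\le t},\qquad
\Psi_2=\one\Big\{\min_{s\le t}\Big(a_0+(n_0-6)s+\sum_{j=1}^k\epsilon_j(s-t_j)_+\Big)\le0\Big\},
\]
evaluated at $t_j=G^{-1}(\sigma_j)$. We regard $\Psi_1$ and $\Psi_2$ as functions on all of $[0,\infty]^k$, without any ordering of the $t_j$. As a function of a single $t_j$, each of them is monotone and takes at most two values. It is therefore constant on some initial segment $I$ of $[0,\infty]$, and constant on the complement of $I$.

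If $I$ is a proper non--empty initial segment with endpoint $r$, then $\{\sigma>0:G^{-1}(\sigma)\in I\}$ agrees with $(0,G(\min\{r,T\})]$ up to one point. Consequently, for every initial segment $I$,
\begin{equation}\label{seg}
\big|\{\sigma>0:\ \one_I(G^{-1}(\sigma))\ne\one_I(H^{-1}(\sigma))\}\big|\le\delta .
\end{equation}
We replace $G^{-1}(\sigma_j)$ by $H^{-1}(\sigma_j)$ for one index $j$ after the other. In the $j$-th step we freeze the other $k-1$ jump times, which range over $\Delta_{k-1}$, and apply \eqref{seg} to both factors. It follows that the integrands of $R_G(t)$ and $R_H(t)$ differ only on a subset of $\Delta_k$ of measure at most
\[
2k\,\delta\,|\Delta_{k-1}|=2k^2\eta_0^{-1}\,\delta\,|\Delta_k| .
\]
On this set they differ by at most $2(k+4)$. Integrating over $a_0\le4T$ and summing with the help of \eqref{sum} gives \eqref{key2}.
\end{proof}

The absence of atoms is needed only for the following continuity result.

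\begin{lemma}\label{lem:cont}
Let $g\ne0$ be a state such that $g_2,\dots,g_5$ have no atoms, and let $G$ be a clock on $[0,T]$. Then $f_2(t),\dots,f_5(t)$ have no atoms.

If states $g^i$ converge narrowly to $g$, clocks $G^i$ converge uniformly to $G$, and $t^i\to t$, then the corresponding solutions satisfy $f^i(t^i)\to f(t)$ narrowly. If all clocks are bounded by $\eta_0$, then also $R^i_{G^i}(t^i)\to R_G(t)$.
\end{lemma}

\begin{proof}
Let $k$ be the number of jumps in $[0,G(t)]$. The map $G^{-1}$ is injective on $(0,G(t)]$ because $G$ is continuous. So any equation that determines one $t_j$ from $a_0$ and the other jump times defines a null event. Fix $\bar a\ge0$. By \eqref{path}, the equation $a(t)=\bar a$ determines $t_k$ if $k\ge1$, and it determines $a_0$ if $k=0$. This shows that $f_2(t),\dots,f_5(t)$ have no atoms. It also shows that $\Pb(a(t)=0)=0$, since this event with $k=0$ requires $n_0\le5$.

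If $\min_{s\le t}a(s)=0<a(t)$, then the first zero of the piecewise linear function $a$ is some $t_j$ with $n_{j-1}\le5$. The equation $a(t_j)=0$ is linear in $t_j$ with coefficient $n_{j-1}-6\ne0$, so it determines $t_j$. We conclude that
\begin{equation}\label{null}
\Pb\big(\min\nolimits_{s\le t}a(s)=0\big)=0 .
\end{equation}

Since $N(g^i)\to N(g)>0$, we may normalise all masses to $1$. By Skorokhod's representation theorem we may assume that $(X^i_0,a^i_0)\to(X_0,a_0)$ almost surely. We use the same chain whenever the initial classes agree, so that almost surely $X^i=X$ for large $i$. For each fixed $s$, the chain is almost surely continuous at $G(s)$. By Fubini's theorem and bounded convergence, $a^i\to a$ uniformly on $[0,T]$ almost surely. Moreover, $X^i_{G^i(t^i)}=X_{G(t)}$ for large $i$, and \eqref{null} gives $\one_{\tau^i>t^i}\to\one_{\tau>t}$. Narrow convergence now follows from \eqref{rep}. The integrands of $R^i_{G^i}(t^i)$ converge almost surely as well, and they are uniformly integrable by \eqref{key1}.
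\end{proof}

\subsection{Local existence and uniqueness}\label{sec:local}

In this section $\beta>0$ is arbitrary. We write $\rho=\Gamma_D/N$, so that $\rho=6-2(\beta+1)N_2/N\le6$ whenever $P=0$.

Let $g$ be admissible. Then $\mu(0)=0$, and Dynkin's formula gives
\[
\mu'(\sigma)=6N(g)-\mu(\sigma)-2(\beta+1)\Pb(X_\sigma=2).
\]
Thus $\mu'(0)=\Gamma_D(g)$. The derivative of $\Pb(X_\sigma=2)$ is $3(\beta+1)\Pb(X_\sigma=3)-2\beta\Pb(X_\sigma=2)$, so $|\mu''|\le CN(g)$ on $[0,1]$. Hence there is $c_1=c_1(\beta)\in(0,\eta_0/6]$ such that
\begin{equation}\label{mu}
\mu'\ge\tfrac12\Gamma_D(g)\quad\text{on }[0,\eta],\qquad\text{where }\eta:=c_1\rho(g)\le\eta_0 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $g$ be admissible, and let $T>0$ be so small that
\begin{equation}\label{step}
C_0\,m_g(T)<\tfrac14\,\eta\,\Gamma_D(g).
\end{equation}
Then Problem \ref{prob} has a solution on $[0,T]$, and every solution on a subinterval $[0,T']$ is its restriction. If admissible states $g^i$ converge narrowly to $g$, then they satisfy \eqref{step} for large $i$, and $f^i(t^i)\to f(t)$ narrowly whenever $t^i\to t$ in $[0,T]$.
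\end{lemma}

\begin{proof}
The clocks $G\le\eta$ on $[0,T]$ form a complete metric space with respect to the supremum norm. On this space we define
\[
\Phi(G)(t)=\mu^{-1}\Big(\max_{s\le t}R_G(s)\Big),
\]
where $\mu^{-1}$ is the inverse of $\mu$ on $[0,\eta]$. The function $R_G$ is continuous by Lemma \ref{lem:cont} and vanishes at $0$. By \eqref{key1}, \eqref{mu} and \eqref{step}, $\Phi(G)$ is a well--defined clock bounded by $\eta/2$. By \eqref{key2}, the Lipschitz constant of $\Phi$ is at most $\eta/2\le1/2$. So $\Phi$ has a unique fixed point $G$.

Let $f$ solve the auxiliary problem with this clock. Then $P\le0$ by \eqref{split}. Given $t$, let $s\le t$ be a point at which $R_G$ attains its maximum over $[0,t]$. Then $G(s)=G(t)$ and $P(s)=0$. As $G$ is constant on $[s,t]$, \eqref{balNP} gives $P(t)\ge P(s)=0$. Thus $(f,G)$ solves Problem \ref{prob}.

Let $H$ be the clock of any solution on $[0,T']$. On an initial interval on which $H\le\eta$, the function $R_H=\mu(H)$ is non--decreasing, and hence $H=\Phi(H)$. The contraction property on that interval yields $H=G\le\eta/2$ there. By continuity $H$ never reaches $\eta$. So $H=G$ on $[0,T']$, and the states agree by Lemma \ref{lem:rep}.

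Finally, let $g^i\to g$. Then $N$, all $N_n$, $M=6N$, $\Gamma_D$ and $\eta$ converge, and $\limsup_im_{g^i}(T)\le m_g(T)$. So \eqref{step} and $G\le\eta/2\le\eta^i$ hold for large $i$. Scheff\'e's lemma gives $\sum_nn|N_n(g^i)-N_n(g)|\to0$, so that $\mu^i\to\mu$ uniformly on $[0,1]$. Lemma \ref{lem:cont} gives $R^i_G\to R_G$ uniformly. Therefore
\[
\|G^i-G\|_\infty\le2\|\Phi^i(G)-G\|_\infty
\le\frac4{\Gamma_D(g^i)}\,\sup_{t\le T}\Big|\max_{s\le t}R^i_G(s)-\mu^i(G(t))\Big|\longrightarrow0 ,
\]
and Lemma \ref{lem:cont} completes the proof.
\end{proof}

\begin{corollary}\label{cor:max}
For each admissible $g$ there is a maximal $T_*\in(0,\infty]$ such that Problem \ref{prob} has a solution with admissible states on $[0,T_*)$. Every solution with data $g$ agrees with it before time $T_*$. If $T_*<\infty$ and $G$ is bounded, then $\Gamma_D(t)\to0$ as $t\to T_*$.
\end{corollary}

\begin{proof}
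By Lemma \ref{lem:cont}, solutions are narrowly continuous, and their states are admissible as long as $\Gamma_D=6N-2(\beta+1)N_2$ is positive. The first two claims thus follow by restarting Lemma \ref{lem:local}.

If $T_*<\infty$ and $G$ is bounded, we extend $G$ continuously to $T_*$ and define $f(T_*)$ by \eqref{rep}. By Lemma \ref{lem:cont}, $N$ and $N_2$ are continuous on $[0,T_*]$. Hence so are the $\ell_n$ and $P$, by \eqref{balNP}, and $P(T_*)=0$. If $\Gamma_D(T_*)$ were positive, $f(T_*)$ would be admissible and the solution could be continued.
\end{proof}

\subsection{Estimates for $\Gamma_D$ and global existence}\label{sec:global}

\subsubsection*{The clock as time variable}

For any solution of Problem \ref{prob} with $g\ne0$, \eqref{balNP} gives
\begin{equation}\label{constraint}
\Gamma_D\,\dd G=\sum_{n=2}^5(6-n)\,\dd\ell_n .
\end{equation}
Since $\Gamma_D\le6N(g)$, each $\ell_n$ is a Lipschitz function of $\sigma=G(t)$. By \eqref{bal}, the same is true of $\pr{\psi}{f}$ whenever $\psi$ has bounded increments. From now on a prime denotes the derivative with respect to $\sigma$, and relations that involve it hold for almost every $\sigma$ in the range of $G$. With $\lambda_n=\ell_n'\ge0$ and $\lambda=\sum_n\lambda_n=-N'$ we have
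\begin{equation}\label{lam}
0\le\lambda\le\Gamma_D\le4\lambda,\qquad 4\lambda_2\le\Gamma_D\le6N .
\end{equation}
In particular,
\begin{equation}\label{Nlow}
N(s)\le e^{6(G(t)-G(s))}N(t)\qquad\text{for }s\le t,
\end{equation}
so $N$ is positive.

\begin{lemma}\label{lem:ode}
Let $x_n=N_n/N$ and $y=\sum_{n\ge4}x_n$. Every solution satisfies $\rho\ge0$ for almost every $\sigma$, and
\begin{gather}
6\kappa+6(\beta+1)^2y-(5\beta+9)\rho\ \le\ \rho'\ \le\ 6\kappa+6(\beta+1)^2y,\label{rho}\\
\frac{3\beta(\beta-2)}{\beta+1}-(7\beta+4)y-\rho\ \le\ y'\ \le\ 3\beta+6 .\label{y}
\end{gather}
\end{lemma}

\begin{proof}
The sign of $\rho$ follows from \eqref{lam}. From \eqref{bal} we obtain
\begin{align*}
x_2'&=3(\beta+1)x_3-2\beta x_2-\lambda_2/N+x_2\lambda/N,\\
y'&=3\beta x_3-4(\beta+1)x_4-(\lambda_4+\lambda_5)/N+y\lambda/N .
\end{align*}
Inserting $x_3=1-x_2-y$ and $2(\beta+1)x_2=6-\rho$ into the first identity gives
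\[
\rho'=6\kappa+6(\beta+1)^2y-(5\beta+3)\rho+2(\beta+1)\frac{\lambda_2}N-(6-\rho)\frac\lambda N .
\]
By \eqref{lam} we have $0\le\lambda/N\le\rho\le6$ and $0\le\lambda_2/N\le\rho/4$, which proves \eqref{rho}. For \eqref{y} we also use $x_4\le y$ and $x_3\ge\frac{\beta-2}{\beta+1}-y$; the latter follows from $\rho\ge0$.
\end{proof}

\begin{corollary}\label{cor:rho}
Let $\beta\le\beta_*$ and let $g$ be admissible. There is $\rho_\beta>0$, depending only on $\beta$, such that $\rho(t)\ge\rho_\beta$ whenever $G(t)\ge1$. Moreover $\rho\ge\rho_g$ at all times, for some $\rho_g>0$, and
\begin{equation}\label{Gup}
G(t)-G(s)\le\frac4{\rho_g}\log\frac{N(s)}{N(t)}\qquad\text{for }s\le t.
\end{equation}
\end{corollary}

\begin{proof}
If $\beta<\beta_*$, then $\kappa>0$, and \eqref{rho} gives $\rho'\ge c-C\rho$. This implies the first claim.

If $\beta=\beta_*$, then $\kappa=0$ and $\beta>2$. Adding the lower bounds in \eqref{rho} and \eqref{y} gives $(\rho+y)'\ge c-C(\rho+y)$, and so $\rho+y\ge c$ for $\sigma\ge1/2$. Since also $\rho'\ge(\rho+y)-C\rho$, the first claim follows again.

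In both cases $\rho\ge e^{-(5\beta+9)}\rho(g)$ for $\sigma\le1$, which provides $\rho_g$. Finally, \eqref{Gup} follows from $-N'\ge\rho N/4$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:wp}}

\paragraph*{Global existence}
The area is conserved on $[0,T_*)$ by Lemma \ref{lem:rep}. Suppose that $T_*<\infty$. We claim that $N$ is bounded away from zero. If $A=\infty$, then $N(t)\ge g(\{a>4T_*\})>0$. If $A<\infty$, consider
\[
Z=a_0+\int_0^{T_*}X_{G(s)}\one_{\tau>s}\,\dd s,\qquad \Eb Z=A+\int_0^{T_*}6N\,\dd s<\infty .
\]
We have $0<A=\Eb[a(t);\tau>t]\le\Eb[Z;\tau>t]$. As $Z$ is integrable, $N(t)=\Pb(\tau>t)$ cannot tend to zero.

By Corollary \ref{cor:rho}, $G$ is therefore bounded and $\Gamma_D\ge\rho_gN$ is bounded away from zero. This contradicts Corollary \ref{cor:max}. Hence $T_*=\infty$, which proves existence, uniqueness and the first assertion.

\paragraph*{Continuous dependence}
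For $T_1<\infty$ the set $\{f(s):s\le T_1\}$ is narrowly compact. It is thus tight in $\Omega$, and $\Gamma_D$ has a positive lower bound on it. So there is a single $T>0$ for which all these states satisfy \eqref{step}. Finitely many applications of Lemma \ref{lem:local} give the second assertion.

\paragraph*{Regularity}
Given $X_0$, the increment $a(t)-a_0$ is independent of $a_0$. So $f_n(t)$ has a density if all $g_n$ do. For $n\le5$, taking the total mass in \eqref{mild} and using Fubini's theorem gives
\begin{align*}
\ell_n(t)&=\int_0^{(6-n)t}g_n\,\dd a+\int_0^t\int_0^{(6-n)(t-s)}(Jf)_n(a,s)\,\dd a\,\dd G(s)\\
&=(6-n)\int_0^tf_n(0,r)\,\dd r,
\end{align*}
where $f_n(0,r)=g_n((6-n)r)+\int_0^r(Jf)_n((6-n)(r-s),s)\,\dd G(s)$. Thus \eqref{constraint} reads $\Gamma_D\,\dd G=\Gamma_N\,\dd t$, which is the third assertion.

Under the hypotheses of the fourth assertion, induction in \eqref{series} shows that each $f^{(k)}_n$ is bounded and continuous on $[0,\infty)\times[0,T]$, and that it vanishes at $a=0$ if $n\ge7$. Here we use that $\dd G$ has no atoms. Comparing \eqref{series} with the same recursion without transport gives
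\[
\sum_{k>K}f^{(k)}_n(a,t)\le\sum_{m\ge2}\|g_m\|_\infty\,
\mathrm{Prob}\big(X\text{ jumps more than $K$ times in }[0,G(T)]\ \big|\ X_0=m\big).
\]
The right hand side tends to zero as $K\to\infty$. So the series converges uniformly, and $f_n$, $\Gamma_N$ and $\Gamma$ are continuous.\qed

\subsection{Non--existence of global solutions}\label{sec:nonex}

We now prove Theorem \ref{thm:sharp}.

\paragraph*{Inadmissible data}
Suppose that a global solution exists. By \eqref{constraint}, $N(t)=\Pb(\tau>t)$ is continuous. However, if $g_n$ with $n\le5$ has an atom at $\bar a$, then for $t=\bar a/(6-n)$ we find $\Pb(\tau=t)\ge e^{-u_nG(t)}g_n(\{\bar a\})>0$, a contradiction.

Next let $\Gamma_D(g)<0$. As a function of $\sigma$, $\Gamma_D$ is continuous and almost everywhere non--negative, so $G\equiv0$ and $N$ is constant. But $N_2(g)>0$, and for $G\equiv0$ all grains with two edges vanish in finite time. This is again a contradiction.

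\paragraph*{Breakdown for $\beta>\beta_*$}
Now $\kappa<0$. We fix $\bar\sigma\in(0,1)$ with
\[
6(\beta+1)^2(3\beta+7)\bar\sigma\le3|\kappa|,\qquad 6\bar\sigma<\frac{e^{-2\beta}}{\beta+1},
\]
and choose $0<\bar\rho<\min\{4,3|\kappa|\bar\sigma\}$. Put
\[
\xi_2=\frac{6-\bar\rho}{2(\beta+1)}\in\Big(\frac1{\beta+1},1\Big),\qquad
\xi_K=\frac{3+\xi_2}{K-3},\qquad \xi_3=1-\xi_2-\xi_K,
\]
where the integer $K\ge7$ is so large that $\xi_K\le\bar\sigma$ and $\xi_3>0$. Let $\chi$ be a smooth probability density supported in $[1,2]$, and set $g_n=\xi_n\chi$ for $n\in\{2,3,K\}$ and $g_n=0$ otherwise. Then $N(g)=1$, $P(g)=0$ and $\Gamma_D(g)=\bar\rho$, so $g$ is admissible.

Consider any solution with these data. For $\sigma\le\bar\sigma$, Lemma \ref{lem:ode} gives $y\le(3\beta+7)\bar\sigma$ and hence $\rho'\le-3|\kappa|$. If $G$ reached $\bar\sigma$, then $\rho$ would be negative near $\sigma=\bar\sigma$, which is impossible. Thus $G<\bar\sigma$ throughout, and $N\ge1-6\bar\sigma$ by \eqref{Nlow}.

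On the other hand, every grain that starts with two edges and does not jump has vanished by time $1/2$. A solution on $[0,\frac12]$ would therefore satisfy
\[
N(\tfrac12)\le1-\xi_2e^{-2\beta\bar\sigma}<1-6\bar\sigma .
\]
So there is no such solution. In particular $T_*\le1/2$, and $\Gamma_D(t)\to0$ as $t\to T_*$ by Corollary \ref{cor:max}.\qed

\subsection{Coarsening rates}\label{sec:rates}

It remains to prove Theorem \ref{thm:rate}. The central quantity is
\[
B=\sum_{n\ge7}(n-6)N_n=\sum_{n\le5}(6-n)N_n,\qquad b=B/N\le4,
\]
where the two sums agree because $P=0$. By assumption $b(0)>0$. We have
\begin{equation}\label{QB}
Q(n-6)_+=6\beta\,\one_{n=6}-n\,\one_{n\ge7}\ge6\beta\,\one_{n=6}-7(n-6)_+
\end{equation}
and $N_6\ge N-2B$. Since $N'\le0$, it follows that $b'\ge6\beta-(12\beta+7)b$. With $b_*=6\beta/(12\beta+7)$ this gives
\begin{equation}\label{b}
b\ge\min\{b(0),b_*\}\quad\text{at all times},\qquad b\ge b_*/2\quad\text{whenever }G\ge1 .
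\end{equation}

\subsubsection*{Decay of the number of grains}

Suppose that $N$ does not tend to zero. Then $B$ is bounded away from zero by \eqref{b}, and $G$ is bounded by \eqref{Gup}. Hence $X_{G(t)}$ is almost surely constant for large $t$. If this constant is at most $5$, the grain vanishes. Therefore
\[
B(t)\le4\,\Pb\big(X_{G(t)}\le5,\ \tau>t\big)\longrightarrow0,
\]
a contradiction. So $N\to0$, and $G\to\infty$ by \eqref{Nlow}.

\subsubsection*{Upper bound for $N$}

Let $A<\infty$, and set $A_n=\int a\,f_n(\dd a)$ and $A_+=\sum_{n\ge7}A_n$. For $n\ge7$ the transport loses no mass, and \eqref{mild} gives $\dd A_n=(n-6)N_n\,\dd t+(JA)_n\,\dd G$. Summing over $7\le n\le K$ produces the remainder
\[
\int_0^t\big((\beta+1)(K+1)A_{K+1}-\beta KA_K\big)\,\dd G .
\]
It tends to zero along a subsequence, because $\sum_K\int_0^tA_K\,\dd G<\infty$. Thus
\[
\dd A_+=B\,\dd t+\big(6\beta A_6-7(\beta+1)A_7\big)\,\dd G,
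\]
and division by $N$ yields
\begin{equation}\label{area}
b\,\dd t\le\frac{\dd A_+}N+7(\beta+1)A\,\frac{\dd G}N .
\end{equation}
Choose $s$ with $G(s)\ge1$, and let $t>s$. As $1/N$ is non--decreasing, integration by parts gives $\int_s^tN^{-1}\dd A_+\le A/N(t)$. By \eqref{lam} and Corollary \ref{cor:rho} we have $(1/N)'\ge\rho_\beta/(4N)$, so that $\int_s^tN^{-1}\dd G\le4/(\rho_\beta N(t))$. Now \eqref{b} and \eqref{area} imply
\[
\frac{b_*}2\,(t-s)\le\Big(1+\frac{28(\beta+1)}{\rho_\beta}\Big)\frac A{N(t)},
\]
which is the second assertion.

\subsubsection*{Lower bound for $N$}

We first improve the exponent in \eqref{Nlow}. The function $\psi=(2n-11)_+$ vanishes for $n\le5$. It satisfies $Q\psi\ge0$ for $n\le5$, $Q\psi(6)=6\beta-6$, and $Q\psi(n)=-2n\ge-\frac{14}3\psi(n)$ for $n\ge7$. Hence $\pr{\psi}{f}'\ge-\theta\pr{\psi}{f}$ with $\theta=\max\{6-6\beta,\frac{14}3\}<6$. Since $\pr{\psi}{f}=\sum_{n\ge6}N_n+2B$ lies between $N$ and $9N$, we obtain
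\begin{equation}\label{Nlow2}
N(s)\le9\,e^{\theta(G(t)-G(s))}N(t)\qquad\text{for }s\le t .
\end{equation}
Let $\theta_1=(\theta+6)/2$. From $Qn^6=-6n^6+O(n^5)$ we get $Qn^6\le C-\theta_1n^6$. By \eqref{lyap} and \eqref{Nlow2}, the moment $M_6=\pr{n^6}{f}$ satisfies
\[
M_6(t)\le CN(t)\Big(1+e^{-(\theta_1-\theta)G(t)}\,\frac{M_6(0)}{N(0)}\Big).
\]
So $M_6$ is bounded. As $G\to\infty$, the upper bound for $N$ shows that $M_6(t)\le CA/t$ for all large $t$.

Conservation of area and the Cauchy--Schwarz inequality give
\begin{align*}
A=\Eb[a(t);\tau>t]&\le\Eb[a_0;\tau>t]+\int_0^t\Eb[X_{G(s)};\tau>t]\,\dd s\\
&\le\Eb[a_0;\tau>t]+N(t)^{1/2}\int_0^tM_6(s)^{1/2}\,\dd s .
\end{align*}
The first term tends to zero, because $a_0$ is integrable and $N(t)\to0$. The last integral is at most $C(At)^{1/2}+O(1)$. Therefore $A\le C\big(A\,tN(t)\big)^{1/2}+o(1)$, which proves the third assertion.

\subsubsection*{Optimality of the sixth moment}

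We may assume $1\le p<6$. Let $0<\beta<\min\{\frac1{84},\frac{6-p}{144}\}$ and choose $q$ with $p<q<6-144\beta$. Set
\[
\nu_k=8^{k!},\qquad w_k=\nu_k^{-q},\qquad k\ge1,
\]
so that $\sum_{j\ge k}w_j\le2w_k$. With $\chi$ as in \S\ref{sec:nonex} we define
\[
g_{\nu_k}=w_k\chi,\qquad g_2=\tfrac14\sum_{k\ge1}(\nu_k-6)w_k\,\chi,
\]
and $g_n=0$ for all other $n$. These data are admissible and have finite area and finite $p$-th moment.

Suppose that $\liminf tN(t)>0$. In the rest of the proof constants may depend on $g$, but not on $k$. By the upper bound for $N$ and by \eqref{Gup},
\begin{equation}\label{hyp}
c/t\le N(t)\le C/t,\qquad G(2t)-G(t)\le C\qquad\text{for }t\ge1 .
\end{equation}
Fix $k\ge2$ and put $T_k=1/w_k$. We split $f=\check f+\hat f$, where both parts solve the auxiliary problem with clock $G$. The data of $\check f$ are the classes $n<\nu_k$ of $g$, and those of $\hat f$ are the classes $n\ge\nu_k$. Moments are marked in the same way, with $\check B=\pr{(n-6)_+}{\check f}$ and $\hat B=\pr{(n-6)_+}{\hat f}$. Notice that $\hat N\le2w_k$.

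\paragraph*{The clock runs fast}
By \eqref{bal} we have $\dd\hat M\ge-\hat M\,\dd G+5\,\dd\hat N$, and thus $\hat M(t)\ge w_k(\nu_ke^{-G(t)}-10)$. Since $\hat M(T_k)\le6N(T_k)\le Cw_k$, this gives
\begin{equation}\label{fast}
G(T_k)\ge\log\nu_k-C .
\end{equation}

\paragraph*{The contribution of $\check f$ to $b$}
The function $V=\binom n7\ge(n-6)_+$ satisfies
\[
QV=-7V+6\beta\tbinom n6\le6\beta-\tfrac{13}2V,
\]
where we used $\binom n6\le7V+1$ and $\beta\le1/84$. By \eqref{lyap} and \eqref{Nlow} we find $\check B/N\le\nu_{k-1}^7e^{-G/2}+12\beta$. As also $\check B/N\le4$, we conclude that
\begin{equation}\label{small}
\int_0^{T_k}\frac{\check B}N\,\dd G\le12\beta\,G(T_k)+C\log\nu_{k-1} .
\end{equation}

\paragraph*{The contribution of $\hat f$ to $b$}
We have $\hat B\le\hat P+8w_k$, and $\int_0^t\hat P\,\dd s\le A$ by Lemma \ref{lem:rep}. Hence $\int_0^{4T_k}\hat B\,\dd t\le A+32$. By \eqref{QB} we have $\dd\hat B\ge-7\hat B\,\dd G$. Together with \eqref{hyp}, this shows that $\hat B(s)\le C\hat B(r)$ whenever $1\le s\le r\le4s$. Using \eqref{hyp} once more, we get
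\[
\int_{2^j}^{2^{j+1}}\frac{\hat B}N\,\dd G\le C\,2^j\sup_{[2^j,2^{j+1}]}\hat B
\le C\int_{2^{j+1}}^{2^{j+2}}\hat B\,\dd t\qquad\text{for }j\ge0 .
\]
Summation over $2^j\le T_k$ yields
\begin{equation}\label{large}
\int_0^{T_k}\frac{\hat B}N\,\dd G\le4G(1)+C(A+32)\le C .
\end{equation}

\paragraph*{Conclusion}
Let $W=\pr{(n-5)_+}{f}$, so that $N\le W\le N+B$. From \eqref{bal} and $M=6N$ we obtain
\[
W'=5\beta N_5-6N+\sum_{n\le5}nN_n\le5(\beta+1)B-6N\le(12b-6)W .
\]
We integrate this inequality and insert \eqref{small}, \eqref{large} and then \eqref{fast}. The result is
\[
c\,\nu_k^{-q}\le N(T_k)\le C\nu_{k-1}^{\,C}\,e^{-(6-144\beta)G(T_k)}\le C\nu_{k-1}^{\,C}\,\nu_k^{-(6-144\beta)} .
\]
Since $\nu_{k-1}=\nu_k^{1/k}$ and $q<6-144\beta$, this is false for large $k$. Hence $\liminf tN(t)=0$, and the proof of Theorem \ref{thm:rate} is complete.\qed

\end{document}
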